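\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bW}{\mathbf W}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Critical directed polymers on hierarchical graphs\\ under a variance assumption alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partition functions of directed polymers on the $n^{th}$ diamond hierarchical graph in the marginally relevant case, where the branching and segmenting numbers both equal $b$. Clark proved that they converge to a law $L_r$ when the variance of the edge weights lies in a critical window, parametrized by $r\in\R$, and their fourth centered moment vanishes. We show that the variance condition alone forces every subsequential limit to be one of the laws $L_s$, $-\infty\le s\le r$. The limit is $L_r$ under a Lindeberg condition at height $b^{\chi n\log\log n/\log n}$ for any $\chi<1$, and this is false for every $\chi>1$. We also find the optimal rate of convergence, replacing the known exponents below $\alpha/9$ by $\alpha$, and show that the error is exponentially small once the variances are matched. Finally, we determine the high-temperature free energy up to a factor $1+o(1)$, for both edge and vertex disorder, in terms of a periodic function built from the laws $L_r$.
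\end{abstract}

\section{Introduction}

A random perturbation of a statistical mechanical model is \textit{relevant} when its effect accumulates with the size of the system, so that an arbitrarily weak coupling eventually changes the large-scale behavior. One can then try to balance a growing size against a vanishing coupling, and so reach a limit that remembers the disorder only through its variance. For sums of independent variables the scope of such a statement is well understood: Lindeberg's condition gives a Gaussian limit, Poisson components can appear without it, and the Berry--Esseen theorem gives the rate. Much less is known for \textit{marginally relevant} systems, whose limits are built from contributions at infinitely many scales.

The standard marginal example is the $(2+1)$-dimensional directed polymer, whose critical limit was constructed by Caravenna, Sun, and Zygouras~\cite{CSZ}. Its hierarchical counterpart lives on diamond graphs with equal branching and segmenting numbers. For this model Clark~\cite{C1,C2} located the critical window and proved that the partition function converges in law under a fourth moment hypothesis.

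In this article we remove that hypothesis and identify all of the possible limits. In contrast with the classical theory, no Poisson component can survive. Rare large weights may carry away part of the variance, but their only effect is to lower the parameter of Clark's limit law. We find the size of the weights at which this loss can begin, and we obtain optimal rates of convergence and the asymptotics of the free energy. Related work is discussed in Section~\ref{SecDisc}, after the model and the results have been presented.

\section{The setup and the main result}

\subsection{Diamond graphs and their partition functions}

Fix $b\in\{2,3,\ldots\}$. The graph $D_0$ is a single edge joining two roots, and $D_{n+1}$ is obtained from $D_n$ by replacing every edge with $b$ parallel chains of $b$ edges. Let $E_n$ be the set of the $b^{2n}$ edges of $D_n$, and let $\Gamma_n$ be the set of directed paths between the roots. Each path has $b^n$ edges.

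Let $\mathcal P$ be the set of laws on $[0,\infty)$ with mean one. Given i.i.d.\ weights $\{\xi_h\}_{h\in E_n}$ with law $\mu\in\mathcal P$, the partition function is
\begin{equation}\label{Z}
Z_n:=\frac1{|\Gamma_n|}\sum_{\mathsf p\in\Gamma_n}\prod_{h\in\mathsf p}\xi_h=\sum_{S\subset E_n}c_S\prod_{h\in S}(\xi_h-1),
\end{equation}
where $c_S$ is the fraction of paths containing $S$. The law of $Z_n$ is $T^n\mu$, where $T\mu$ is the law of $\frac1b\sum_{i=1}^b\prod_{j=1}^b\xi_{i,j}$ for independent $\xi_{i,j}\sim\mu$. The variance evolves by $\Var(T\mu)=M(\Var\mu)$ with $M(x):=\frac1b[(1+x)^b-1]$. Since the last sum in~(\ref{Z}) is orthogonal, the $n$-fold composition of $M$ is
\begin{equation}\label{Coef}
M^n(x)=\sum_{m\ge1}a_{n,m}x^m,\qquad a_{n,m}:=\sum_{S\subset E_n,\,|S|=m}c_S^2 .
\end{equation}
The basic example is the \textit{Gibbs weight} $\xi_\beta:=e^{\beta\omega}/\E[e^{\beta\omega}]$, where $\beta>0$ and $\omega$ has mean zero, variance one, and $\E[e^{t\omega}]<\infty$ for all $t\in\R$.

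\subsection{Previous results on the critical window}

Put $\kappa^2:=\frac2{b-1}$ and $\eta:=\frac{b+1}{3(b-1)}$. The next lemma is from~\cite{C1}; see also~\cite[Lemma 2.3]{C2}.

\begin{lemma}[Variance function]\label{LemR}
There is an increasing $C^1$ function $R:\R\to(0,\infty)$ such that
\begin{enumerate}[(I)]
\item $M(R(r))=R(r+1)$;
\item $R(r)\to\infty$ as $r\to\infty$, and $R(-t)=\frac{\kappa^2}{t}+\frac{\kappa^2\eta\log t}{t^2}+O\big(\frac{\log^2t}{t^3}\big)$ as $t\to\infty$;
\item $R'(r)=\lim_{n\to\infty}\frac{\kappa^2}{n^2}\prod_{k=1}^n(1+R(r-k))^{b-1}$.
\end{enumerate}
\end{lemma}

By (II), the limit in (III) is positive and locally uniform. Hence $R$ is a bijection, and differentiating (I) shows that $R'(-t)\sim\kappa^2/t^2$ as $t\to\infty$.

\begin{definition}
A sequence $(\mu_n)$ in $\mathcal P$ is \textit{critical with parameter} $r\in\R$ if
\begin{equation}\label{V}
\Var(\mu_n)=\kappa^2\Big(\frac1n+\frac{\eta\log n}{n^2}+\frac r{n^2}\Big)+o\Big(\frac1{n^2}\Big).
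\end{equation}
Equivalently, the numbers $r_n$ defined by $\Var(\mu_n)=R(r_n-n)$ converge to $r$.
\end{definition}

For such a sequence $\Var(T^n\mu_n)=R(r_n)\to R(r)$. Let $\rho_q$ denote the Wasserstein-$q$ distance. The following collects what we use from Theorems 2.4, 2.7, 6.23 and Proposition 6.22 of~\cite{C2}.

\begin{theorem}[Clark]\label{ThmOld}
There is a weakly continuous family $\{L_r\}_{r\in\R}$ in $\mathcal P$ such that
\begin{enumerate}[(I)]
\item $TL_r=L_{r+1}$ and $\Var(L_r)=R(r)$;
\item the third and fourth centered moments of $L_r$ are locally bounded in $r$ and are $O(r^{-2})$ as $r\to-\infty$;
\item if $(\mu_n)$ is critical with parameter $r$ and the fourth centered moment of $\mu_n$ tends to zero, then $\rho_2(T^n\mu_n,L_r)\to0$.
\end{enumerate}
\end{theorem}

We write $\bW_r$ for a variable with law $L_r$, and we set $L_{-\infty}:=\delta_1$ and $R(-\infty):=0$.

\subsection{Statement of the main result}

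Define $\ell_n:=n\log\log n/\log n$.

\begin{theorem}\label{ThmMain}
Fix $r\in\R$. In (i) and (ii), let $(\mu_n)$ be any critical sequence with parameter $r$, and let $\xi_n\sim\mu_n$ and $Z_n\sim T^n\mu_n$.
\begin{enumerate}[(i)]
\item The sequence $(T^n\mu_n)$ is tight, and each of its weak limit points is $L_s$ for some $s\in[-\infty,r]$. It converges to $L_r$ if and only if $(Z_n^2)$ is uniformly integrable for large $n$.
\item We have $\rho_2(T^n\mu_n,L_r)\to0$ provided that, for some $\chi\in(0,1)$,
\begin{equation}\label{Lind}
n^2\,\E\big[\xi_n^2;\ \xi_n>b^{\chi\ell_n}\big]\longrightarrow0 .
\end{equation}
\item Both statements are sharp. Every $L_s$ with $s\in[-\infty,r]$ is the limit for some critical sequence with parameter $r$. For every $\chi>1$ there is such a sequence with $\xi_n\le b^{\chi\ell_n}$ a.s.\ for all large $n$ and $Z_n\to1$ in probability.
\end{enumerate}
\end{theorem}

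\begin{remark}
Condition~(\ref{Lind}) holds if, for some $\epsilon>0$, either $\sup_n\E[\xi_n^2(\log^+\xi_n)^{2+\epsilon}]<\infty$ or $\E[\xi_n^{2+\epsilon}]\le e^{n/\log n}$ for large $n$. Thus (ii) contains Theorem~\ref{ThmOld}(III), and it allows every moment above the second to be infinite.
\end{remark}

Part (i) rests on the following characterization of the limit laws. The uniqueness proof in~\cite{C2} requires vanishing fourth centered moments.

\begin{theorem}[Two moments determine the limit law]\label{ThmRigid}
Let $\nu_0,\nu_1,\ldots\in\mathcal P$ satisfy $T\nu_{k+1}=\nu_k$ for all $k$. If $\Var(\nu_0)=R(r)$ for some $r\in\R$, then $\nu_k=L_{r-k}$ for all $k$.
\end{theorem}

\section{Rate of convergence and the free energy}

\subsection{The optimal rate}

Let $p=2+\delta\in(2,3]$. For $\mu,\nu\in\mathcal P$ with equal variances and finite $p^{th}$ moments, the Zolotarev distance~\cite{Zol} is
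$$\zeta_p(\mu,\nu):=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|\ :\ f\in C^2(\R),\ |f''(x)-f''(y)|\le|x-y|^\delta\Big\}.$$

\begin{theorem}\label{ThmRate}
Fix $p\in(2,3]$ and a bounded interval $\mathcal I$. There are $C,c>0$ such that the following hold whenever $n\in\mathbb N$, $r,s\in\mathcal I$, and $\xi\sim\mu\in\mathcal P$ satisfies $\Var(\xi)=R(s-n)$ and $\E|\xi-1|^p\le c$.
\begin{enumerate}[(i)]
\item $\zeta_p(T^n\mu,L_s)\le C\,n^{p(p-1)}\,b^{-(p-2)n}\,\E|\xi-1|^p$.
\item If $p=3$, then $\zeta_3(T^n\mu,L_s)\ge c\,n^6b^{-n}\big(|\E(\xi-1)^3|-Cn^{-2}\big)$.
\item $c|s-r|\le\rho_2(T^n\mu,L_r)\le C|s-r|+Ce^{-cn}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that the error in~(\ref{V}) is $O(n^{-2-\alpha})$ for some $\alpha\in(0,1)$. Theorem 7.3 of~\cite{C2} gives $\rho_2(T^n\mu_n,L_r)=O(n^{-\upsilon})$ for $\upsilon<\alpha/9$, using a number of moments that diverges as $\upsilon\nearrow\alpha/9$. Since $|r_n-r|=O(n^{-\alpha})$, part (iii) gives $O(n^{-\alpha})$ from any vanishing centered moment of order above two. This is the true order when the error in~(\ref{V}) has order exactly $n^{-2-\alpha}$.
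\end{remark}

\begin{remark}
For critical Gibbs weights we have $\beta\sim\kappa/\sqrt n$ and $(\xi_\beta-1)/\beta\to\omega$ in $L^3$. If $\E[\omega^3]\ne0$, then (i) and (ii) show that $\zeta_3(T^n\mu_n,L_{r_n})$ has order exactly $n^{9/2}b^{-n}$.
\end{remark}

\subsection{Beyond the critical window}\label{SecFreeState}

Let $Z_n(\beta)$ be the partition function~(\ref{Z}) with Gibbs weights. Let $\widehat Z_n(\beta)$ be its site-disorder analog, in which the weights are attached to the non-root vertices instead of the edges. With $\sigma^2_\beta:=\Var(\xi_\beta)$ and $\widehat\kappa:=\frac{\pi\sqrt b}{\sqrt2(b-1)}$, put
$$\theta(\beta):=\frac{\kappa^2}{\sigma^2_\beta}+\eta\log\frac{\kappa^2}{\sigma^2_\beta},\qquad
\widehat\theta(\beta):=\frac{\widehat\kappa}{\beta}+\eta\log\frac{\widehat\kappa}{\beta}+c_* .$$
For $\beta_n\to0$, condition~(\ref{V}) says that $n-\theta(\beta_n)\to r$. The main theorem of Clark and Lochridge~\cite{CL} (compare~\cite[Theorem 3.1]{C2}) states that there is a constant $c_*$, depending on $b$ and $\E[\omega^3]$, for which
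\begin{equation}\label{Site}
n-\widehat\theta(\beta_n)\to r\qquad\text{implies}\qquad\widehat Z_n(\beta_n)\Rightarrow L_r .
\end{equation}
The value of $c_*$ plays no role below.

\begin{theorem}\label{ThmFree}
The limit $\Phi(r):=-\lim_{j\to\infty}b^{-(r+j)}\E[\log\bW_{r+j}]$, taken over $j\in\mathbb N$, exists and defines a continuous, strictly positive function of period one. The free energies $F(\beta):=\lim_nb^{-n}\E[\log Z_n(\beta)]$ and $\widehat F(\beta):=\lim_nb^{-n}\E[\log\widehat Z_n(\beta)]$ satisfy, as $\beta\searrow0$,
$$F(\beta)\sim-\Phi\big(-\theta(\beta)\big)\,b^{-\theta(\beta)}\qquad\text{and}\qquad
\widehat F(\beta)\sim-\Phi\big(-\widehat\theta(\beta)\big)\,b^{-\widehat\theta(\beta)} .$$
\end{theorem}

\section{Further discussion}\label{SecDisc}

Weak-disorder limits on diamond graphs were first studied by Alberts, Clark, and Koci\'c~\cite{ACK}. The critical window was treated at the level of moments in~\cite{C1} and in distribution in~\cite{C2,CL}, and the corresponding continuum polymer is the subject of~\cite{C3,C4}. To our knowledge, Theorems 6.23 and 7.3 of~\cite{C2} were the strongest universality and rate results for this model. We take the family $\{L_r\}$ from~\cite{C2}, but our estimates do not use its Stein analysis.

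On the rectangular lattice, the construction in~\cite{CSZ} applies a Lindeberg principle to a coarse-grained model. Tsai~\cite{Tsai} characterized the limiting stochastic heat flow by independence, a composition rule, and its first four moments. Drillick, Hou, and Parekh~\cite{DHP} recently used this characterization to enlarge the known domain of attraction. Theorem~\ref{ThmRigid} is a hierarchical characterization of the same kind that needs only two moments. We make no claim about the lattice model.

For site disorder on diamond graphs, Lacoin and Moreno~\cite{LM} proved that $e^{-C/\beta^2}\le-\widehat F(\beta)\le Ce^{-1/(C\beta)}$. A formal calculation in~\cite{CL} predicts that $-\widehat F(\beta)$ is asymptotic to a constant multiple of $\beta^{\eta\log b}b^{-\widehat\kappa/\beta}$. Theorem~\ref{ThmFree} proves this with a positive periodic function in place of the constant. For the high-temperature free energy on $\mathbb Z^2$, see Berger and Nakajima~\cite{BN}.

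Several of our tools are borrowed. Combining Lindeberg's replacement argument with Zolotarev's metrics is the basis of the contraction method for recursive distributional equations; see~\cite{NR}. Exponential rates for hierarchical sequences with Gaussian limits were obtained by Goldstein~\cite{Gold}. The tail recursion in Lemma~\ref{LemTail} resembles the Derrida--Retaux model~\cite{DR}. The lognormal spreading across scales in Lemma~\ref{LemHeat} parallels the small-scale behavior of the stochastic heat flow found by Gu and Tsai~\cite{GT}. The log-convexity argument that follows it is the classical one for positive ancient solutions of the heat equation; compare~\cite{Wid}. The positivity of $\Phi$ uses the fractional moment method as in~\cite{LM}.

We leave open whether~(\ref{Lind}) suffices when $\chi=1$ and whether $\Phi$ is constant.

\section{Notation and organization}

\noindent\textbf{Notation:} We write $\mu(f)=\int f\,d\mu$, and $N$ is a standard normal variable. Positive constants $C,c$ may change from line to line, and $\asymp$ denotes equality up to such constants. Statements about critical sequences hold, with the same proofs, when $n$ runs through any sequence of integers tending to infinity.

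Two elementary estimates will be used repeatedly. First, Taylor expansion at $1$ gives
\begin{equation}\label{Taylor}
\zeta_p(\mu,\nu)\le\mu(|x-1|^p)+\nu(|x-1|^p).
\end{equation}
Second, $|(1+x)^p-1-px-\binom p2x^2|\le C|x|^3$ for $x\ge-1$ and $p\in[2,3]$, while $\E|\bW_{s-k}-1|^3=O(k^{-3/2})$ by Theorem~\ref{ThmOld}(II). Hence $(b-1)\log\E[\bW_{s-k}^p]=p(p-1)/k+O(k^{-3/2})$, and so
\begin{equation}\label{Prod}
\prod_{j=k+1}^n\E[\bW_{s-j}^p]^{b-1}\asymp\Big(\frac n{k+1}\Big)^{p(p-1)}\qquad(0\le k\le n,\ n\ge1),
\end{equation}
uniformly for $p\in[2,3]$ and $s$ in a bounded interval.

\medskip\noindent\textbf{Article organization:}
\begin{itemize}
\item Section~\ref{SecMain} deduces Theorem~\ref{ThmMain} from Theorem~\ref{ThmRigid} and two technical results, which are proved in Section~\ref{SecTech}.
\item Section~\ref{SecRigid} proves Theorem~\ref{ThmRigid}. It uses Section~\ref{SecTech} but not Theorem~\ref{ThmMain}.
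\item Sections~\ref{SecRate} and~\ref{SecFree} prove Theorems~\ref{ThmRate} and~\ref{ThmFree}.
\end{itemize}

\section{Proof of Theorem~\ref{ThmMain}}\label{SecMain}

We first state the two technical results. In the first one it is essential that the constants do not depend on $\delta$, which will tend to zero with $n$.

\begin{proposition}\label{PropContr}
Fix a bounded interval $\mathcal I$. There are $C,\epsilon>0$, depending only on $b$ and $\mathcal I$, with the following property. Let $p=2+\delta\in(2,3]$, $n\in\mathbb N$, and $s\in\mathcal I$, and let $\mu\in\mathcal P$ have variance $R(s-n)$ and a finite $p^{th}$ moment. If $z:=\zeta_p(\mu,L_{s-n})$ satisfies
\begin{equation}\label{Small}
z\big(\delta^{-1}+n^{p(p-1)}b^{-\delta n}\big)\le\epsilon,
\end{equation}
then
\begin{enumerate}[(i)]
\item $\zeta_p(T^n\mu,L_s)\le Cn^{p(p-1)}b^{-\delta n}z$;
\item $\zeta_3(T^n\mu,L_s)\ge C^{-1}n^6b^{-n}|\mu(x^3)-L_{s-n}(x^3)|$ when $p=3$.
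\end{enumerate}
\end{proposition}

\begin{lemma}\label{LemTrunc}
Let $\xi_n\sim\mu_n$, where $(\mu_n)$ is critical with parameter $r$, and let $B_n$ be an event on the probability space of $\xi_n$. Put
$$q_n:=\E[\xi_n^2;B_n],\qquad\epsilon_n:=\E[\xi_n;B_n],\qquad\xi_n':=\xi_n1_{B_n^c}/(1-\epsilon_n).$$
Construct $Z_n$ and $Z_n'$ from i.i.d.\ copies of the pair $(\xi_n,\xi_n')$.
\begin{enumerate}[(i)]
\item If $q_n+\epsilon_n=o(n^{-2})$, then the laws of $\xi_n'$ are critical with parameter $r$, and $Z_n-Z_n'\to0$ in $L^2$.
\item If $\PP(B_n)=o(b^{-2n})$ and $n^2q_n/\kappa^2\to a\in[0,\infty]$, then $Z_n-Z_n'\to0$ in probability and $\Var(Z_n')\to R(r-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmMain}] The proof has four parts.

\step{(a) The limit points:} For each fixed $k$, the laws $T^{n-k}\mu_n$ have mean one and bounded variances $R(r_n-k)$. Every subsequence therefore has a further subsequence along which $T^{n-k}\mu_n\Rightarrow\nu_k\in\mathcal P$ for all $k$. The map $T$ is weakly continuous, so $T\nu_{k+1}=\nu_k$. By Fatou's lemma, $\Var(\nu_0)=R(s)$ for some $s\in[-\infty,r]$. Hence $\nu_0=L_s$, trivially if $s=-\infty$ and by Theorem~\ref{ThmRigid} otherwise. Since $\Var(Z_n)\to R(r)$, we have $s=r$ exactly when $Z_n^2$ is uniformly integrable along the subsequence. This proves (i).

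\step{(b) The Lindeberg condition:} Let $t:=b^{\chi\ell_n}$. By Lemma~\ref{LemTrunc}(i) with $B_n=\{\xi_n>t\}$, we may assume that $\xi_n\le2t$. Choose $\lambda>1$ with $\chi\lambda<1$, and take
$$\delta:=\frac{\lambda\log n}{n\log b},\qquad\text{so that}\qquad b^{\delta n}=n^\lambda,\quad t^\delta=(\log n)^{\chi\lambda},\quad n^{p(p-1)}\sim n^2 .$$
By~(\ref{Taylor}) and the inequality $|x|^p\le x^2+|x|^3$,
$$z:=\zeta_p(\mu_n,L_{r_n-n})\le(2t)^\delta\Var(\mu_n)+\frac Cn\le C\frac{(\log n)^{\chi\lambda}}n .$$
Both $z/\delta$ and $zn^{2-\lambda}$ tend to zero. Proposition~\ref{PropContr} thus gives $\zeta_p(T^n\mu_n,L_{r_n})\to0$. If $f\in C_c^\infty(\R)$, then the $\delta$-H\"older constant of $f''$ is at most $2\|f''\|_\infty+\|f'''\|_\infty$ for every $\delta\in(0,1]$. Hence $T^n\mu_n(f)-L_{r_n}(f)\to0$, and $T^n\mu_n\Rightarrow L_r$. The second moments also converge, which gives convergence in $\rho_2$. This proves (ii).

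\step{(c) Every finite $s\le r$ occurs:} Let $\xi_n=b^{2n}$ with probability $\kappa^2(r-s)n^{-2}b^{-4n}$. Otherwise let $\xi_n$ be an independent copy of $\bW_{s-n}$ multiplied by the constant $1+O(b^{-2n})$ that makes $\E[\xi_n]=1$. This sequence is critical with parameter $r$. With probability tending to one the first alternative occurs on no edge, and then $Z_n$ is $(1+O(b^{-2n}))^{b^n}=1+o(1)$ times a variable with law $L_s$.

\step{(d) Loss of variance when $\chi>1$:} Write $\chi=1+2\gamma$, $t:=b^{\chi\ell_n}-1$, and $v:=R(r-n)$. Let $\xi_n=1+t$ with probability $\varpi:=v/(t^2+v)$, in which case we call the edge \textit{marked}, and let $\xi_n=1-v/t$ otherwise. For large $n$ this law lies in $\mathcal P$ and has variance $v$. Put
$$k:=\lfloor\gamma\ell_n\rfloor,\qquad m:=\Big\lceil\frac n{(1+\gamma)\ell_n}\Big\rceil .$$
Let $Y$ be the partition function on $D_k$ with these weights, and let $B$ be the event that exactly $m$ edges of $D_k$ are marked. Since $\varpi\le b^{-2\chi\ell_n}$ for large $n$,
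\begin{equation}\label{Rare}
\PP(B)\le(b^{2k}\varpi)^m\le b^{-2(1+\gamma)\ell_nm}\le b^{-2n}=o\big(b^{-2(n-k)}\big).
\end{equation}
If the marked set is $S$ and $|S|=m$, then $Y\ge c_S(1+t)^m(1-v/t)^{b^k}$. We also have $\varpi(1+t)^2\ge v$, $b^{2k}\varpi\to0$, and $b^kv/t\to0$. Therefore, for large $n$,
\begin{equation}\label{Loss}
\E[Y^2;B]\ge\sum_{|S|=m}\varpi^m(1-\varpi)^{b^{2k}}c_S^2(1+t)^{2m}(1-v/t)^{2b^k}\ge\tfrac12a_{k,m}v^m .
\end{equation}

We claim that $a_{k,m}\ge(\frac{k-m}2)^{m-1}$ for all integers $k\ge m\ge1$, with $0^0=1$. This holds for $m=1$ because $a_{k,1}=1$. The coefficients of $M$ dominate those of $x+x^2/2$, so for $j\ge m\ge2$ induction on $m$ gives
$$a_{j+1,m}-a_{j,m}\ge\frac12\sum_{i=1}^{m-1}a_{j,i}\,a_{j,m-i}\ge\frac{m-1}2\Big(\frac{j-m+1}2\Big)^{m-2}.$$
Summing over $m\le j<k$ proves the claim.

For our choice of $k$ and $m$ and large $n$, we have $v(k-m)/2\ge1/\log n$ and $m-1\le\frac{\log n}{(1+\gamma)\log\log n}$. Thus~(\ref{Loss}) is at least $\frac12vn^{-1/(1+\gamma)}$, and $(n-k)^2\E[Y^2;B]\to\infty$. Now regard $Z_n$ as a partition function on $D_{n-k}$ whose weights are copies of $Y$. These have variance $R(r-(n-k))$. By~(\ref{Rare}), Lemma~\ref{LemTrunc}(ii) applies with $a=\infty$ and shows that $Z_n\to1$ in probability. This also realizes $s=-\infty$ and completes (iii).
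\end{proof}

\section{The contraction and truncation estimates}\label{SecTech}

\subsection{Proof of Proposition~\ref{PropContr}}

Let $\mu,\nu\in\mathcal P$ have finite $p^{th}$ moments for some $p\ge2$, and let $|f(x)|\le C(1+|x|^p)$. Change the $b^2$ variables defining $T$ from law $\nu$ to law $\mu$ one at a time. As a function of the $(i,j)$ variable $x$, the output is $A_{i,j}+b^{-1}\Pi_{i,j}x$, where the pair $(A_{i,j},\Pi_{i,j})$ depends only on the other variables. Consequently
\begin{equation}\label{Swap}
T\mu(f)-T\nu(f)=\sum_{i,j=1}^b\E\int f\big(A_{i,j}+b^{-1}\Pi_{i,j}x\big)\,(\mu-\nu)(dx).
\end{equation}
Here $\Pi_{i,j}$ is a product of $b-1$ independent variables, each with law $\mu$ or $\nu$.

\begin{proof}[Proof of Proposition~\ref{PropContr}]
Part (i): For $0\le k\le n$, the laws $T^{n-k}\mu$ and $L_{s-k}$ have equal variances. Let $z_k$ be their $\zeta_p$ distance, and let $\alpha_k'$ and $\alpha_k$ be their respective $p^{th}$ moments. Testing against $|x|^p$ gives $|\alpha_k'-\alpha_k|\le6z_k$. Composing $f$ with an affine map of slope $y\ge0$ multiplies the H\"older constant of the second derivative by $y^p$. Since $\alpha_k\ge1$,~(\ref{Swap}) yields
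\begin{equation}\label{Rec}
z_{k-1}\le b^{2-p}(\alpha_k+6z_k)^{b-1}z_k\le b^{-\delta}\alpha_k^{b-1}e^{6bz_k}z_k .
\end{equation}
Let $u_k:=(\frac n{k+1})^{p(p-1)}b^{-\delta(n-k)}$. By~(\ref{Prod}) and~(\ref{Rec}),
\begin{equation}\label{Boot}
z_k\le C_0\,u_kz\qquad\text{whenever}\qquad\sum_{j=k+1}^nz_j\le\frac1{12b},
\end{equation}
where $C_0$ depends only on $b$ and $\mathcal I$.

Note that $2<p(p-1)\le6$. The sum of $u_k$ over $k\le1/\delta$ is at most $Cn^{p(p-1)}b^{-\delta n}$. For $k>1/\delta$ we have $n/k\le1+\delta(n-k)$, and hence $u_k\le Cb^{-\delta(n-k)/2}$. These terms sum to at most $C/\delta$. If $\epsilon$ is small enough,~(\ref{Small}) therefore gives $C_0z\sum_ku_k\le\frac1{12b}$. Downward induction from $k=n$ shows that both inequalities in~(\ref{Boot}) hold for every $k$. The case $k=0$ is (i).

\medskip\noindent Part (ii): The third moment of $T\nu$ is $b^{-2}\nu(x^3)^b$ plus a function of $\Var(\nu)$. For $p=3$ it follows that
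$$|\alpha'_{k-1}-\alpha_{k-1}|=b^{-2}\big|(\alpha_k')^b-\alpha_k^b\big|\ge b^{-1}\alpha_k^{b-1}(1-6z_k)^{b-1}|\alpha_k'-\alpha_k| .$$
By~(\ref{Boot}), $\prod_{k=1}^n(1-6z_k)^{b-1}\ge\frac12$. Iterating, and using~(\ref{Prod}) and $6z_0\ge|\alpha_0'-\alpha_0|$, gives (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{LemTrunc}}

\begin{proof}
In both cases $\epsilon_n\to0$, and both $\Var(\xi_n')$ and $\operatorname{Cov}(\xi_n,\xi_n')$ equal $\Var(\xi_n)-q_n+O(\epsilon_n)$.

In case (i), these two quantities have the form~(\ref{V}). By~(\ref{Z}) and~(\ref{Coef}),
$$\E[(Z_n-Z_n')^2]=M^n(\Var\xi_n)+M^n(\Var\xi_n')-2M^n\big(\operatorname{Cov}(\xi_n,\xi_n')\big),$$
and each of the three values of $M^n$ tends to $R(r)$.

In case (ii), the Cauchy--Schwarz inequality gives $\epsilon_n=o(b^{-n})$. If $a<\infty$, then $\Var(\xi_n')$ has the form~(\ref{V}) with parameter $r-a$. If $a=\infty$, then for each $s\in\R$ it is eventually below $R(s-n)$. In either event $\Var(Z_n')\to R(r-a)$. With probability at least $1-b^{2n}\PP(B_n)$, no copy of $B_n$ occurs, and then $Z_n=(1-\epsilon_n)^{b^n}Z_n'$. Since $(1-\epsilon_n)^{b^n}\to1$ and $(Z_n')$ is tight, the result follows.
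\end{proof}

\section{Uniqueness from two moments}\label{SecRigid}

Let $(\nu_k)$ be as in Theorem~\ref{ThmRigid}, and let $W_k\sim\nu_k$. Constants in this section may depend on this sequence. The identity $\Var(T\nu)=M(\Var\nu)$ also holds for infinite variances, and $M$ is injective, so $\Var(W_k)=R(r-k)$. Define
$$m_k:=1+R(r-k),\qquad w_k:=\prod_{j=1}^km_j^{b-1},\qquad q_k(x):=\E[W_k^2;\,W_k>b^x].$$
For $k\ge1$ we have $w_k\asymp k^2$ by~(\ref{Prod}), and
\begin{equation}\label{Bulk}
\E\big[W_k^2;\,W_k\notin[\tfrac12,2]\big]\le4\Var(W_k)\le C/k .
\end{equation}

The idea of the proof is as follows. A Poisson component would correspond to values of $W_k$ near $b^k$ that carry variance of order $k^{-2}$. On its way up the hierarchy such a value is multiplied by its neighbors, so its logarithm diffuses for a time $\log w_k$, which is unbounded. The rescaled tail of $W_k$ is then governed by an ancient solution of the heat equation, and a Liouville argument shows that this solution vanishes.

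\subsection{Proof of Theorem~\ref{ThmRigid}}

We state three lemmas, whose proofs are in the next three subsections. The first is an a priori tail bound.

\begin{lemma}\label{LemTail}
We have $q_n(3n/4)=O(n^{-3/2})$, and $nq_n(\alpha n)\to0$ for each $\alpha>0$.
\end{lemma}

The second shows that the far tail controls the distance to $L_{r-k}$. Put
$$d_k:=w_k\sup\big\{|\nu_k(f)-L_{r-k}(f)|:\ f\in C^2(\R),\ |f''|\le1\big\},\qquad y_n:=n^2\big(q_n(3n/4)+b^{-n/16}\big).$$

\begin{lemma}\label{LemComp}
The sequence $(d_k)$ is nondecreasing, and for all large $k$
\begin{equation}\label{Comp}
d_k\le C\sum_{i\ge1}32^{-i}\,y_{16^ik}.
\end{equation}
In particular, $d_k=O(k^{1/2})$.
\end{lemma}

The third describes how the tail evolves. Let $g(y):=(1+e^{-y})^{-1}$ and $t_k:=\log w_k$, and define
$$G_k(x):=w_k\,\E\big[W_k^2\,g(\log W_k-k\log b-x)\big],\qquad\cH_t\psi(x):=\E\big[\psi\big(x-\tfrac32t-\sqrt tN\big)\big].$$
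Let $\mathcal C$ be the class of bounded positive $C^3$ functions with $|\psi^{(i)}|\le\psi$ for $i=1,2,3$. It contains $g$, and hence each $G_k$, and it is preserved by the semigroup $\cH_t$.

\begin{lemma}\label{LemHeat}
There are functions $\Sigma_k$ such that, for all large $k$ and all $x\in\R$,
\begin{gather}
\big|G_{k-1}(x)-\cH_{t_k-t_{k-1}}G_k(x)-\Sigma_k(x)\big|\le Ck^{-3/2}\,\cH_{t_k-t_{k-1}}G_k(x)+Ck^2b^{-k}e^{-x},\label{Heat}\\
c\,k^2q_k(3k/4)^2\,1_{\{x\le0\}}\le\Sigma_k(x)\le C(1+d_k)^2/k^2 .\label{Source}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmRigid}]
For $k\le n$ put
$$H_{k,n}:=\cH_{t_n-t_k}G_n,\qquad S_{k,n}:=\sum_{j=k+1}^n\cH_{t_{j-1}-t_k}\Sigma_j .$$
We iterate~(\ref{Heat}). The relative errors $Cj^{-3/2}$ are summable. For the additive errors, note that $\cH_t$ multiplies the function $e^{-x}$ by $e^{2t}$, and that $\sum_{j>k}(w_{j-1}/w_k)^2j^2b^{-j}\le Ck^2b^{-k}$. Hence there is a $k_0$ such that, for $k_0\le k\le n$ and all $x$,
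\begin{equation}\label{Two}
\tfrac12(H_{k,n}+S_{k,n})(x)-Ck^2b^{-k}e^{-x}\le G_k(x)\le2(H_{k,n}+S_{k,n})(x)+Ck^2b^{-k}e^{-x}.
\end{equation}

\step{(a) The sources are summable:} By~(\ref{Two}), $S_{k_0,n}(0)$ is bounded in $n$. Since $\cH_t1_{(-\infty,0]}(0)\ge\frac12$, the lower bound in~(\ref{Source}) gives $\sum_jj^2q_j(3j/4)^2<\infty$. Thus $(y_j/j)\in\ell^2$. By~(\ref{Comp}),
$$\frac{d_k}k\le C\sum_{i\ge1}2^{-i}\,\frac{y_{16^ik}}{16^ik}$$
for large $k$, so $(d_k/k)\in\ell^2$ by Minkowski's inequality. The upper bound in~(\ref{Source}) now yields $\sum_{j>k_0}\|\Sigma_j\|_\infty<\infty$.

\step{(b) The Liouville argument:} Fix $k\ge k_0$. We claim that $H_{k,n}\to0$ pointwise as $n\to\infty$. The functions $\log H_{k,n}$ are $1$-Lipschitz, and by~(\ref{Two}) they are bounded above at each point. If the claim fails, then a subsequence of $(H_{k,n})_n$ converges pointwise to a positive function $H$.

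By the formula for the Gaussian density, $e^{x^2/(2t)}\cH_tG_n(x)$ is a mixture of exponential functions of $x$, and so it is log-convex. Since $t_n-t_k\to\infty$, the function $\log H$ is convex. Moreover,~(\ref{Two}) gives $H(x)\le2G_k(x)+Ce^{-x}$, which tends to zero as $x\to+\infty$ by dominated convergence. So $\log H$ has a negative slope somewhere, and convexity forces $H(x)$ to grow at least exponentially as $x\to-\infty$.

On the other hand, let $k\le l\le n$. Applying~(\ref{Two}) at level $l$ and using $G_l\le w_lm_l$ gives
$$H_{k,n}(x)=\cH_{t_l-t_k}H_{l,n}(x)\le Cl^2+Cl^6b^{-l}e^{-x}.$$
Thus $H(-l\log b)\le Cl^6$ for all $l\ge k$. This contradicts exponential growth and proves the claim.

\step{(c) Conclusion:} Let $n\to\infty$ in the upper bound of~(\ref{Two}) at $x=-\frac k4\log b$. Since $g\ge\frac12$ on $[0,\infty)$,
$$\tfrac12w_kq_k(3k/4)\le G_k\big(-\tfrac k4\log b\big)\le2\sum_{j>k}\|\Sigma_j\|_\infty+Ck^2b^{-3k/4}.$$
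The right side vanishes as $k\to\infty$ by (a). Hence $y_k\to0$, and $d_k\to0$ by~(\ref{Comp}). As $(d_k)$ is nonnegative and nondecreasing, it is identically zero. Therefore $\nu_k=L_{r-k}$ for all $k$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemTail}}

\begin{proof}
Chebyshev's inequality gives $\PP(W_n>b^n)=o(b^{-2n})$. Suppose that $n^2q_n(n)/\kappa^2\to a\in(0,\infty]$ along a subsequence. Since $T^n\nu_n=\nu_0$, Lemma~\ref{LemTrunc}(ii) produces mean-one variables that converge in law to $\nu_0$ and whose variances tend to $R(r-a)<\Var(\nu_0)$. This contradicts Fatou's lemma. Hence
\begin{equation}\label{Start}
q_n(n)=o(n^{-2}).
\end{equation}

Let $P$ be a product of $b$ independent copies of $W_k$. The function $y\mapsto y^21_{\{y>t\}}$ is superadditive on $[0,\infty)$, so $q_{k-1}(x)\ge b^{-1}\E[P^2;P>b^{x+1}]$. For $x\ge0$, the event $\{P>b^{x+1}\}$ contains the following $b+1$ disjoint events:
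\begin{itemize}
\item a specified factor exceeds $b^{x+b}$ and the others lie in $[\frac12,2]$;
\item the first two factors exceed $b^{x/2+b}$ and the others lie in $[\frac12,2]$.
\end{itemize}
With~(\ref{Bulk}) we obtain, for large $k$,
\begin{equation}\label{Merge}
q_{k-1}(x)\ge(1-C/k)\big[q_k(x+b)+b^{-1}q_k(x/2+b)^2\big].
\end{equation}
Let $n$ be large. Keeping only the first term gives $q_j(y)\ge c\,q_n(y+b(n-j))$ for $n/2\le j\le n$ and $y\ge0$. For $l\le n/2$, iterating~(\ref{Merge}) $l$ times and keeping the quadratic terms then gives
$$q_{n-l}(x)\ge c\sum_{i=0}^{l-1}q_{n-l+i+1}\Big(\frac{x+ib}2+b\Big)^2\ge c\,l\,q_n\Big(\frac x2+bl\Big)^2 .$$
For $\alpha\in(0,1]$ take $x=\alpha n$ and $l=\lfloor\alpha n/(4b)\rfloor$. This yields
$$q_n(3\alpha n/4)^2\le C_\alpha\,n^{-1}q_{n-l}\big(\alpha(n-l)\big).$$
Starting from~(\ref{Start}), induction on $i\ge0$ shows that $nq_n((3/4)^in)=O(n^{-1/2^i})$. Both assertions follow.
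\end{proof}

\subsection{Proof of Lemma~\ref{LemComp}}

\begin{proof}
For $u\ge0$, let $\Delta_k(u)$ be the supremum of $|\nu_k(f)-L_{r-k}(f)|$ over $f\in C^2(\R)$ such that $|f''|\le1$ and $f''$ has Lipschitz constant at most $1/u$. The last condition is void when $u=0$. Thus $\Delta_k$ is nonincreasing and $d_k=w_k\Delta_k(0)$. Taylor expansion gives $\Delta_k(0)\le R(r-k)$, so $d_k=O(k)$. Replacing $f$ by $\E f(\cdot+uN)$ shows that
\begin{equation}\label{Smooth}
\Delta_k(0)\le\Delta_k(u)+u^2 .
\end{equation}

\step{(a) A random walk bound:} Apply~(\ref{Swap}) to $\nu_k$ and $L_{r-k}$. Each $\Pi_{i,j}$ has second moment $m_k^{b-1}$, so
\begin{equation}\label{Walk}
\Delta_{k-1}(u)\le b^{-2}\sum_{i,j}\E\big[\Pi_{i,j}^2\,\Delta_k(bu/\Pi_{i,j});\,\Pi_{i,j}>0\big]=m_k^{b-1}\,\E\big[\Delta_k(bu/Y_k)\big].
\end{equation}
Here $Y_k$ is obtained by choosing $(i,j)$ uniformly and biasing the law of $\Pi_{i,j}$ by its square. Taking $u=0$ gives $d_{k-1}\le d_k$.

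Now let $n=16k$ and $Y:=Y_{k+1}\cdots Y_n$, with independent factors. Use~(\ref{Smooth}) with $u=b^{-k}$ and iterate~(\ref{Walk}):
$$d_k\le w_kb^{-2k}+w_n\E\big[\Delta_n(b^{14k}/Y)\big]\le w_kb^{-2k}+w_n\Delta_n(b^{13k})+\PP(Y>b^k)\,d_n .$$
A test function for $\Delta_n(b^{13k})$ differs from its quadratic Taylor polynomial at $1$ by at most $\min(|x-1|^2,b^{-13k}|x-1|^3)$. The first two moments of $\nu_n$ and $L_{r-n}$ agree. Splitting at $W_n=b^{12k}$ therefore gives $\Delta_n(b^{13k})\le q_n(3n/4)+Cb^{-k}$. Hence
\begin{equation}\label{Step}
d_k\le Cy_{16k}+\PP(Y>b^k)\,d_{16k}.
\end{equation}

\step{(b) Large values of $Y$ are unlikely:} The function $h(y):=\min(1,n^{-1}\log_b^+y)$ satisfies $h(yy')\le h(y)+h(y')$. Square-biasing a product of independent variables biases each factor separately. By Markov's inequality,
$$\PP(Y>b^k)\le16\,\E[h(Y)]\le16b\sum_{j=k+1}^n\Big(\E[W_j^2h(W_j)]+\E[\bW_{r-j}^2h(\bW_{r-j})]\Big).$$
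Fix $\alpha>0$, and split the range of $W_j$ at $2$ and at $b^{\alpha j}$. By~(\ref{Bulk}) and Lemma~\ref{LemTail}, uniformly for $k<j\le n$,
$$\E[W_j^2h(W_j)]\le\frac Cn\E|W_j-1|+\frac{C\alpha}j+q_j(\alpha j)\le\frac{C\alpha+o(1)}n,$$
with $C$ independent of $\alpha$. The same bound holds for $\bW_{r-j}$, because $(L_{r-j})_j$ also satisfies the hypotheses of Theorem~\ref{ThmRigid}. Since $\alpha$ is arbitrary, $\PP(Y>b^k)\to0$.

For large $k$ this probability is at most $1/32$. Iterating~(\ref{Step}) gives~(\ref{Comp}), because $32^{-i}d_{16^ik}\le C2^{-i}k\to0$ as $i\to\infty$. Finally, $y_n=O(n^{1/2})$ by Lemma~\ref{LemTail}, so $d_k=O(k^{1/2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemHeat}}

\begin{proof}
The proof has three parts.

\step{(a) Two moment bounds:} For $i=1,2$ let $\phi_i(1)=\phi_i'(1)=0$ and $\phi_i''(y)=\min(1,|y-1|^i)$. Then $\phi_i(y)\asymp\min(|y-1|^2,|y-1|^{2+i})$ and $\nu_k(\phi_i)\le L_{r-k}(\phi_i)+d_k/w_k$. Theorem~\ref{ThmOld}(II) and Lemma~\ref{LemComp} give
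\begin{equation}\label{Mom}
\E\big[\min(|W_k-1|^2,|W_k-1|^3)\big]\le Ck^{-3/2},\qquad\E[W_k^2;W_k>2]\le C\frac{1+d_k}{k^2}.
\end{equation}

\step{(b) Counting the large factors:} Let $f_u(y):=y^3/(u+y)=y^2g(\log y-\log u)$ for $y\ge0$, and set $u:=b^ke^x$. Let $P,P_1,\ldots,P_b$ be independent products of $b$ independent copies of $W_k$. Then
$$G_{k-1}(x)=b^{-2}w_{k-1}\E[f_u(P_1+\cdots+P_b)].$$
We have $f_u(0)=f_u''(0)=0$ and $f_u'''(y)=6u^3/(u+y)^4$, so $0\le f_u''(y)\le6y/u$. Integrating twice gives
$$0\le f_u(y+z)-f_u(y)-f_u(z)\le3yz(y+z)/u .$$
The $P_i$ are independent and have bounded second moments, and hence
$$G_{k-1}(x)=b^{-1}w_{k-1}\E[f_u(P)]+O(k^2/u).$$
Split this expectation according to the number of factors of $P$ that exceed $2$. The event that there are none contributes $O(k^2/u)$, since $f_u(y)\le y^3/u$.

Define $\Sigma_k(x)$ as the contribution from two or more such factors. The upper bound in~(\ref{Source}) follows from $f_u(P)\le P^2$ and~(\ref{Mom}). For the lower bound, let $x\le0$, and restrict to the event that the first two factors exceed $b^{3k/4}$ and the others lie in $[\frac12,2]$. For large $k$ we have $P\ge u$ there, so $f_u(P)\ge P^2/2$, and~(\ref{Bulk}) gives the bound.

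If exactly one factor exceeds $2$, then there are $b$ choices for it. Dropping the restriction on that factor changes the contribution by $O(k^2/u)$. Since $f_u(yz)=z^2f_{u/z}(y)$, we arrive at
\begin{equation}\label{K}
G_{k-1}(x)=\mathcal K^{b-1}G_k(x)+\Sigma_k(x)+O(k^2b^{-k}e^{-x}),
\end{equation}
where $\mathcal K\psi(x):=m_k^{-1}\E[W_k^2\,\psi(x-\log W_k);\ 0<W_k\le2]$.

\step{(c) Lognormal comparison:} Let $s:=\log m_k$ and $\Lambda:=e^{\sqrt sN-s/2}$. Then $\Lambda$ and $W_k$ have the same first two moments, $\E|\Lambda-1|^3\le Ck^{-3/2}$, and
$$m_k^{-1}\E[\Lambda^2\psi(x-\log\Lambda)]=\cH_s\psi(x).$$
Fix $\psi\in\mathcal C$ and $x\in\R$. Let $\varphi(y):=y^2\psi(x-\log y)$ with $\varphi(0):=0$, and let $Q$ be its quadratic Taylor polynomial at $1$. We have $\varphi(y)\le\psi(x)\max(y,y^3)$, and the first three derivatives of $\varphi$ are bounded by $C\psi(x)$ on $[\frac12,2]$. Thus, for all $y\ge0$,
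\begin{align*}
|\varphi(y)-Q(y)|&\le C\psi(x)|y-1|^3,\\
|\varphi(y)1_{\{y\le2\}}-Q(y)|&\le C\psi(x)\min(|y-1|^2,|y-1|^3).
\end{align*}
Since $\E[Q(W_k)]=\E[Q(\Lambda)]$, the first bound in~(\ref{Mom}) yields
$$|\mathcal K\psi-\cH_s\psi|\le Ck^{-3/2}\psi\le Ck^{-3/2}\cH_s\psi .$$
The last step holds because $\log\psi$ is $1$-Lipschitz. The operator $\mathcal K$ is monotone and $\cH_s$ preserves $\mathcal C$, so this comparison can be applied $b-1$ times. As $(b-1)s=t_k-t_{k-1}$, equation~(\ref{K}) becomes~(\ref{Heat}).
\end{proof}

\section{Proof of Theorem~\ref{ThmRate}}\label{SecRate}

\begin{proof}
Parts (i) and (ii): By Theorem~\ref{ThmOld}(II) and Jensen's inequality,
$$\E|\bW_{s-n}-1|^p\le Cn^{-p/2}\le C\Var(\xi)^{p/2}\le C\,\E|\xi-1|^p.$$
Hence $\zeta_p(\mu,L_{s-n})\le C\E|\xi-1|^p$ by~(\ref{Taylor}). For fixed $p$ the bracket in~(\ref{Small}) is bounded in $n$, so Proposition~\ref{PropContr} applies when $c$ is small. This gives (i). It also gives (ii), because the third centered moment of $L_{s-n}$ is $O(n^{-2})$.

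\medskip\noindent Part (iii): The lower bound follows from $\rho_2(T^n\mu,L_r)\ge|\sqrt{R(s)}-\sqrt{R(r)}|$ and $R'>0$. For the upper bound we estimate $\rho_2(T^n\mu,L_s)$ and $\rho_2(L_s,L_r)$ separately.

Let $z:=\zeta_p(T^n\mu,L_s)$. If $f$ is $1$-Lipschitz, then $\E f(\cdot+uN)$ is within $u$ of $f$, and its second derivative has $(p-2)$-H\"older constant at most $Cu^{1-p}$. By Kantorovich duality, $\rho_1(T^n\mu,L_s)\le2u+Cu^{1-p}z$ for every $u>0$. Thus $\rho_1(T^n\mu,L_s)\le Cz^{1/p}$. Let $D$ be the difference of the two variables in an optimal coupling for $\rho_1$. H\"older's inequality gives
$$\E[D^2]\le(\E|D|)^{\frac{p-2}{p-1}}(\E|D|^p)^{\frac1{p-1}}.$$
The last factor is bounded, since $T^n\mu(x^p)\le L_s(x^p)+6z$. By (i), we conclude that $\rho_2(T^n\mu,L_s)\le Ce^{-cn}$.

It remains to prove that
\begin{equation}\label{Lip}
\rho_2(L_s,L_r)\le\tfrac12\sqrt{R(r+1)}\,(r-s)\qquad\text{for }s<r .
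\end{equation}
Let $v:=R(r-k)$ and $\lambda:=\sqrt{R(s-k)/v}<1$. Then $k(1-\lambda)\to(r-s)/2$ as $k\to\infty$. On $D_k$, compare i.i.d.\ weights $\xi_h\sim L_{r-k}$ with the weights $1+\lambda(\xi_h-1)$. The first partition function has law $L_r$, and the law of the second tends to $L_s$ in $\rho_2$ by Theorem~\ref{ThmOld}(III). By~(\ref{Z}) and~(\ref{Coef}), their squared $L^2$ distance is
$$\sum_ma_{k,m}v^m(1-\lambda^m)^2\le k^2(1-\lambda)^2\sum_ma_{k,m}v^m\Big(\frac mk\Big)^2\le k^2(1-\lambda)^2M^k(e^{1/k}v),$$
where we used $y^2\le e^y$ for $y\ge0$. The number $e^{1/k}v$ has the form~(\ref{V}) with parameter $r+1$. The right side therefore tends to $\frac14(r-s)^2R(r+1)$, which proves~(\ref{Lip}).
\end{proof}

\section{Proof of Theorem~\ref{ThmFree}}\label{SecFree}

We treat the two models together, writing $Z_k$, $F$, and $\theta$ for either one. They satisfy
\begin{equation}\label{Both}
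Z_{k+1}\stackrel d=\frac1b\sum_{i=1}^bU_i\prod_{j=1}^bZ_k^{(i,j)},
\end{equation}
with independent variables on the right. For edge disorder, $U_i=1$ and $Z_0=\xi_\beta$. For site disorder, $Z_0=1$ and $U_i$ is a product of $b-1$ independent copies of $\xi_\beta$. In addition to~(\ref{Site}), we will use two known facts: $(\widehat Z_k(\beta))_k$ is a martingale~\cite[Lemma 2.4]{LM}, and $\bW_r\to0$ in probability as $r\to\infty$~\cite[Proposition 5.1]{C4}.

\begin{proof}
Consider sequences $\beta\to0$ and $n\to\infty$ with $n-\theta(\beta)\to r\in\R$. By Theorem~\ref{ThmOld} or~(\ref{Site}), we have $Z_{n+j}\Rightarrow L_{r+j}$ for each fixed $j\in\mathbb Z$.

\step{(a) A negative moment:} For small $\beta$ we have $\E[U_1^{-1}]\le\frac32$ and $\E[Z_0^{-1}]\le2$. The arithmetic--geometric mean inequality applied to~(\ref{Both}), followed by Jensen's inequality, gives
\begin{equation}\label{Neg}
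\E[Z_{k+1}^{-1}]\le\tfrac32\,\E[Z_k^{-1/b}]^{b^2}\le\tfrac32\,\E[Z_k^{-1}]^b .
\end{equation}
Since $z^{-1/b}\le1+|z-1|^{1/b}z^{-1/b}$ and $b\ge2$, H\"older's inequality gives
$$\E[Z_k^{-1/b}]\le1+\big(\E|Z_k-1|\;\E[Z_k^{-1}]\big)^{1/b}.$$
Hence there is an $\epsilon_0=\epsilon_0(b)>0$ such that $\E[Z_k^{-1}]\le2$ and $\E|Z_k-1|\le\epsilon_0$ together imply $\E[Z_{k+1}^{-1}]\le2$.

Choose $j\ge0$ with $R(r-j)<\epsilon_0^2$. Eventually $\E|Z_k-1|\le\epsilon_0$ for all $k\le n-j$. For edge disorder this holds because the variance increases with $k$. For site disorder, $\E|Z_k-1|$ increases with $k$ by the martingale property, and $\E|Z_{n-j}-1|=2\E(1-Z_{n-j})^+\to\E|\bW_{r-j}-1|$.

By induction, $\E[Z_{n-j}^{-1}]\le2$. Applying~(\ref{Neg}) a further $j$ times gives $\E[Z_n^{-1}]\le K(r)$ eventually, for a locally bounded function $K$. Every $r$ arises from some choice of sequences, so Fatou's lemma gives $\E[\bW_r^{-1}]\le K(r)$ for all $r$. All of these variables have mean one, so their logarithms are uniformly integrable. Thus $r\mapsto\E[\log\bW_r]$ is continuous, and
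\begin{equation}\label{LogConv}
\E[\log Z_{n+j}]\to\E[\log\bW_{r+j}]\qquad\text{for each fixed }j .
\end{equation}

\step{(b) A finite-size estimate:} For $j\ge0$, regard $Z_{n+j}$ as a partition function on $D_j$ with copies of $Z_n$ on the edges and, in the site model, copies of $\xi_\beta$ on the vertices. Let $Y_a$ denote the logarithms of these weights. There are at most $2b^{2j}$ of them, and $\E[e^{|Y_a|}]\le C$ by (a).

The function $\log Z_{n+j}$ is convex in $(Y_a)$. Its partial derivative $\pi_a\in[0,1]$ is the polymer probability of visiting $a$, so $\sum_a\pi_a\le2b^j$. By convexity, replacing $Y_a$ with an independent copy $Y_a'$ lowers $\log Z_{n+j}$ by at most $\pi_a|Y_a-Y_a'|$. The one-sided Efron--Stein inequality~\cite[Theorem 3.1]{BLM} bounds the variance by the expected sum of the squares of these decreases:
$$\Var(\log Z_{n+j})\le\E\sum_a\pi_a^2(Y_a-Y_a')^2\le2b^j\,\E\max_a(Y_a-Y_a')^2\le C(j+1)^2b^j .$$

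Let $Q_1,\ldots,Q_b$ be the logarithms of the summands in~(\ref{Both}) for $k=n+j$. The logarithm of the right side of~(\ref{Both}) lies between their average and their maximum. Hence $0\le\E[\log Z_{k+1}]-\E[Q_1]\le(b\Var Q_1)^{1/2}$. The mean and variance of $\log U_1$ are bounded, so
$$\big|\E[\log Z_{n+j+1}]-b\,\E[\log Z_{n+j}]\big|\le C(j+1)b^{j/2}.$$
Dividing by $b^{j+1}$ and summing shows that $F(\beta)$ exists and that
\begin{equation}\label{Finite}
\big|b^nF(\beta)-b^{-j}\E[\log Z_{n+j}]\big|\le C(j+1)b^{-j/2},
\end{equation}
with $C$ independent of $j$ and uniform along the tail of our sequence.

\step{(c) The function $\Phi$:} The argument in (b) also applies to $\bW_{r+j}$, which is a partition function on $D_j$ with weights of law $L_r$. Thus $b^{-j}\E[\log\bW_{r+j}]$ converges locally uniformly in $r$. It follows that $\Phi$ exists and is continuous, and it has period one by definition.

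Let $\phi(r):=b\,\E[\bW_r^{1/2}]$, which tends to zero as $r\to\infty$. Subadditivity of the square root gives $\E[\bW_{r+1}^{1/2}]\le b^{1/2}\E[\bW_r^{1/2}]^b$, and so $\phi(r+1)\le\phi(r)^b$. For every $r$ large enough that $\phi(r)\le e^{-1}$, Jensen's inequality gives
$$\E[\log\bW_{r+j}]\le2\log\phi(r+j)\le-2b^j .$$
Hence $\Phi(r)>0$ for all large $r$, and by periodicity for all $r$.

\step{(d) Conclusion:} Combining~(\ref{LogConv}) with~(\ref{Finite}) and letting $j\to\infty$ shows that $b^nF(\beta)\to-b^r\Phi(r)$. Since $\Phi(-\theta(\beta))=\Phi(n-\theta(\beta))\to\Phi(r)>0$, we obtain
$$\frac{F(\beta)}{\Phi(-\theta(\beta))\,b^{-\theta(\beta)}}\longrightarrow-1 .$$
Every sequence $\beta\to0$ has a subsequence along which $n:=\lceil\theta(\beta)\rceil$ is strictly increasing and $n-\theta(\beta)$ converges. The limit above therefore holds as $\beta\searrow0$.
\end{proof}

\end{document}
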